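\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Coss}{\operatorname{Coss}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\skw}{\operatorname{skew}}

\title[Stable solutions in Cosserat elasticity]
{Sharp regularity of rotationally stable weak solutions in Cosserat micropolar elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study weak solutions of the geometrically nonlinear Cosserat system in dimension three, with curvature exponent $2\le p<3$ and an arbitrary positive definite elasticity tensor. We show that a weak solution which is stable, or has finite Morse index, under variations of the microrotation is regular everywhere if $(3-p)^2\Lambda<9m$. Here $m$ is the least eigenvalue of the elasticity tensor and $\Lambda$ is its maximum on unit matrices of rank one. Stationarity is not assumed. For every $p$ the constant $9$ is optimal in this class, and we find the exact threshold for an open set of isotropic materials. Without any condition on the tensor, the singular set has Hausdorff dimension less than $3-p$.
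\end{abstract}

\maketitle

\section{Introduction}

In the continuum theory of E. and F. Cosserat \cite{CC}, each material point carries a frame that rotates independently of the deformation. Its geometrically exact form is a variational problem for maps into $\R^3\times SO(3)$. Neff \cite{Neff} proved that minimizers exist, Gastel \cite{Gastel} began the study of their regularity, and Li and Wang \cite{LW} considered critical points that need not minimize.

Let $\Omega\subset\R^3$ be a bounded domain. A state of the body consists of a deformation $\phi\in H^1(\Omega,\R^3)$ and a microrotation $R\in W^{1,p}(\Omega,SO(3))$, and has the energy
\begin{equation}\label{Coss}
\Coss(\phi,R)=\int_\Omega\big(|\PP(R^T\nabla\phi-I_3)|^2+|\nabla R|^p+\langle\phi-x,f\rangle+\langle R,M\rangle\big)\,dx .
\end{equation}
Throughout the paper $2\le p<3$, $f\in L^\infty(\Omega,\R^3)$, $M\in L^\infty(\Omega,\R^{3\times3})$, and $\PP$ is any invertible linear map of $\R^{3\times3}$. We put $\LL=\PP^T\PP$, $W(U)=|\PP U|^2=\langle\LL U,U\rangle$, and
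$$
m=\min_{|U|=1}W(U),\qquad \Lambda=\max_{|a|=|b|=1}W(a\otimes b).
$$
The main example is the isotropic energy
\begin{equation}\label{iso}
W(U)=\mu|\sym U|^2+\mu_c|\skw U|^2+\frac\lambda2(\tr U)^2,
\end{equation}
for which $m=\min\{\mu,\mu_c,\mu+\frac32\lambda\}$ and $\Lambda=\max\{\frac12(\mu+\mu_c),\mu+\frac12\lambda\}$. In the notation of \cite{Gastel,LW} one has $\mu=\mu_1$ and $\mu+\frac32\lambda=(3\sqrt{\mu_2}-2\sqrt{\mu_1})^2$. The Euler--Lagrange system of \eqref{Coss} is the Cosserat equation
\begin{equation}\label{EL}
\begin{cases}
\dv\big(R\,\LL(R^T\nabla\phi-I_3)\big)=\frac12f,\\[2pt]
\dv(|\nabla R|^{p-2}\nabla R)-\frac2p\nabla\phi\,\big(\LL(R^T\nabla\phi-I_3)\big)^T-\frac1pM\ \perp\ T_RSO(3).
\end{cases}
\end{equation}

Gastel \cite{Gastel} related the singularities of minimizers to homogeneous minimizing $p$-harmonic maps from $B^3$ to $\Sp^3$, and showed that such maps are constant for $2<p\le\frac{32}{15}$. The case $p=2$ is due to Schoen and Uhlenbeck \cite{SU}. Gastel also found a singular weak solution with $\PP={\rm Id}$, so regularity requires some additional hypothesis. Li and Wang \cite[Theorem 1.5]{LW} proved that a weak solution is regular if it is both stable and stationary, $\PP={\rm Id}$, and $p\in[2,\frac{32}{15}]$. They asked in \cite[Remark 1.6]{LW} what happens for $\frac{32}{15}<p<3$, and what happens for unequal material constants, where they had no monotonicity inequality.

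For minimizing $p$-harmonic maps from $B^3$ to $\Sp^3$, the range of $p$ was enlarged in \cite{MM,GMM}. Recently Mazowiecka, Mi\'skiewicz and Tokarczuk \cite{MMT} proved regularity for all $p>\frac{7-\sqrt{17}}2$. These papers exclude homogeneous maps by combining stability with Bochner and Kato inequalities, and so they address the obstacle behind the first question. To arrive at a homogeneous map, however, one needs an energy monotonicity formula, and hence stationarity.

Here we give an argument that works directly with the weak solution. It covers all $p\in[2,3)$, allows unequal and even anisotropic moduli, and does not use stationarity. To state the results, we write $\mathcal X(O)$, for an open set $O\subset\Omega$, for the space of $\Xi\in W^{1,p}\cap L^\infty(O,so(3))$ with compact support in $O$.

\begin{definition}
A pair $(\phi,R)\in H^1(\Omega,\R^3)\times W^{1,p}(\Omega,SO(3))$ is a weak solution of \eqref{EL} if
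$$\frac d{dt}\Big|_{t=0}\Coss(\phi+t\varphi,Re^{t\Xi})=0\qquad\text{for all }\varphi\in C_0^\infty(\Omega,\R^3),\ \Xi\in\mathcal X(\Omega).$$
It is stationary if it is also critical for the variations $(\phi,R)(x+tY(x))$, $Y\in C_0^\infty(\Omega,\R^3)$.
\end{definition}

Let $U=R^T\nabla\phi$ and $\omega=R^T\nabla R$. Since $|\nabla(Re^{t\Xi})|=|\omega+t\nabla\Xi+\frac{t^2}2[\Xi,\nabla\Xi]+O(t^3)|$, the second variation $\mathcal I(\Xi)=\frac{d^2}{dt^2}\big|_{t=0}\Coss(\phi,Re^{t\Xi})$ is the quadratic form
\begin{equation}\label{second}
\begin{split}
\mathcal I(\Xi)={}&p\int_\Omega|\omega|^{p-2}\Big(|\nabla\Xi|^2+\langle\omega,[\Xi,\nabla\Xi]\rangle+(p-2)\frac{\langle\omega,\nabla\Xi\rangle^2}{|\omega|^2}\Big)\,dx\\
&+\int_\Omega\big(2W(\Xi U)+2\langle\LL(U-I_3),\Xi^2U\rangle+\langle R\,\Xi^2,M\rangle\big)\,dx .
\end{split}
\end{equation}
Quotients such as the one above are taken to be zero where the denominator vanishes.

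\begin{definition}
A weak solution is rotationally stable in $O$ if $\mathcal I\ge0$ on $\mathcal X(O)$. Its rotational index is the supremum of the dimensions of the subspaces of $\mathcal X(\Omega)$ on which $\mathcal I$ is negative definite.
\end{definition}

Minimizers, and all stable weak solutions in the sense of \cite{LW}, have rotational index zero. Our main result is the following.

\begin{theorem}\label{main}
Let $2\le p<3$ and assume that
\begin{equation}\label{cond}
(3-p)^2\Lambda<9m .
\end{equation}
Then there is $\alpha=\alpha(p,\PP)\in(0,1)$ such that every weak solution of \eqref{EL} with finite rotational index belongs to $C^{1,\alpha}_{\rm loc}(\Omega,\R^3)\times C^\alpha_{\rm loc}(\Omega,SO(3))$.
\end{theorem}

If $\Lambda<9m$, and in particular if $\PP={\rm Id}$, then \eqref{cond} holds for all $p\in[2,3)$. The next theorem gives a necessary and sufficient condition for a three-parameter family of materials.

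\begin{theorem}\label{sharp}
Let $2\le p<3$, and let $W$ be given by \eqref{iso} with $\lambda>0$ and $0<\frac25\mu\le\mu_c\le\mu$. Consider the inequality
\begin{equation}\label{isocond}
\frac{\lambda^2}{\lambda+\mu-\mu_c}<16\mu_c+(p-2)(4-p)(\lambda+2\mu).
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{isocond} holds, then so does the conclusion of Theorem \ref{main}.
\item[(ii)] If \eqref{isocond} fails, then on some ball there is a stationary, rotationally stable weak solution of \eqref{EL}, with $f=0$ and $M=0$, whose microrotation is discontinuous at the center. This part holds for all $0<\mu_c\le\mu$.
\end{itemize}
\end{theorem}

When $\mu_c=\mu$, the conditions \eqref{cond} and \eqref{isocond} coincide, and $\Lambda/m=1+\frac\lambda{2\mu}$ takes every value in $(1,\infty)$. Thus Theorem \ref{main} fails for every pair $(p,\Lambda/m)$ that violates \eqref{cond}, including the case of equality. For $p=2$ and $\mu_c=\mu$ the threshold is $\lambda=16\mu$, which corresponds to the Poisson ratio $\frac8{17}$.

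Beyond the threshold we still have partial regularity, and singularities can only be caused by concentration of the translational energy.

\begin{theorem}\label{partial}
For every invertible $\PP$ there is $\kappa=\kappa(\PP)>0$ with the following property. Let $2\le p<3$, and let $(\phi,R)$ be a weak solution of \eqref{EL} with finite rotational index. Then
$$
\Sigma=\Big\{y\in\Omega\ \Big|\ \liminf_{r\to0}r^{p-3}\int_{B_r(y)}|\nabla\phi|^2\,dx>0\Big\}
$$
is closed in $\Omega$, and $(\phi,R)\in C^{1,\alpha}_{\rm loc}\times C^\alpha_{\rm loc}$ in $\Omega\setminus\Sigma$ for some $\alpha=\alpha(p,\PP)\in(0,1)$. The set $\Sigma$ is empty if $p\ge3-\kappa$, and otherwise has Hausdorff dimension at most $3-p-\kappa$.
\end{theorem}

The proofs of regularity rest on two estimates. The first is an almost monotonicity inequality for the translational energy alone, valid for all weak solutions. Morrey estimates for linear systems under a bound on the ellipticity ratio go back to Koshelev \cite{Koshelev}; see also Kristensen and Melcher \cite{KM}. Ours is a variant of these in which only the upper bound on rank one matrices enters. We derive it from the Poincar\'e inequality on spheres, in the manner of Piccinini and Spagnolo \cite{PS}.

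The second is a stability inequality for the lift of $R$ to $\Sp^3$. For homogeneous harmonic maps, X. Li \cite{XLi} tested stability with conformal fields corrected by Killing fields built from the mean value of the map. We use fields of the same algebraic form, but replace the mean value by an integral of the spherical means over all larger radii. No derivative of the means then appears, and the remaining cross terms are removed by the equation. This gives Morrey decay without a blow-up.

\begin{remark}
{\rm 1) The solutions in Theorem \ref{sharp}(ii) are stable in $R$ for fixed $\phi$ and, by convexity, minimizing in $\phi$ for fixed $R$. We do not claim that they are stable under simultaneous variations. For the smaller class of stable solutions considered in \cite{LW}, our conditions are sufficient, but we do not prove that they are necessary.

2) We do not determine the exact threshold for materials outside the family in Theorem \ref{sharp}, nor whether the set $\Sigma$ in Theorem \ref{partial} is always discrete.}
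\end{remark}

Section 2 contains the almost monotonicity inequality. In Section 3 we derive the stability inequality and the decay of the rotational energy. Theorems \ref{main}, \ref{sharp}(i) and \ref{partial} are proved in Section 4, and the singular solutions are constructed in Section 5. From now on we write
$$s=3-p\in(0,1].$$

\section{Almost monotonicity inequality for the translational energy}

In this section we use only the first equation of \eqref{EL}. We call $\sigma\in(0,3]$ \emph{admissible} if there is $k>0$ such that
\begin{equation}\label{adm}
W(U)-m\big(|U|^2-|U\nu|^2\big)-\langle\sigma(\LL U)\nu-2kU\nu,a\rangle+\big(2m+k(1-\sigma)\big)|a|^2\ge0
\end{equation}
for all $U\in\R^{3\times3}$, $a\in\R^3$ and $\nu\in\Sp^2$.

For the energy \eqref{iso} with $\lambda>0$ and $0<\mu_c\le\mu$, we have $m=\mu_c$ and $\Lambda=\mu+\frac\lambda2$. In this case we set
\begin{equation}\label{moduli}
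\delta=\mu-\mu_c,\qquad\gamma=\delta+\lambda,\qquad\Lambda'=\Lambda-\frac{\lambda^2}{2\gamma}=\mu+\frac{\lambda\delta}{2\gamma}.
\end{equation}
Then $W(U)=m|U|^2+\delta|\sym U|^2+\frac\lambda2(\tr U)^2$. Since $(p-2)(4-p)=1-s^2$, the condition \eqref{isocond} is equivalent to
\begin{equation}\label{isocond2}
s^2\Lambda<8m+\Lambda'.
\end{equation}

\begin{lemma}\label{algebra}
{\rm(i)} For every $\PP$, the number $\sigma=3\sqrt{m/\Lambda}$ is admissible.

{\rm(ii)} If $W$ is given by \eqref{iso} with $\lambda>0$ and $\frac25\mu\le\mu_c\le\mu$, then every $\sigma\in(0,\frac32]$ with $\sigma^2\Lambda\le8m+\Lambda'$ is admissible.
\end{lemma}

\begin{proof}
(i) Take $k=\frac m2$ and $\LL'=\LL-m\,{\rm Id}\ge0$. The left side of \eqref{adm} is
$$
\langle\LL'U,U\rangle-\sigma\langle\LL'U,a\otimes\nu\rangle+m|U\nu|^2-m(\sigma-1)\langle U\nu,a\rangle+\frac m2(5-\sigma)|a|^2 .
$$
We complete both squares and use $\langle\LL'(a\otimes\nu),a\otimes\nu\rangle\le(\Lambda-m)|a|^2$. This gives the lower bound
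$$
\frac14\big(-\sigma^2(\Lambda-m)-m(\sigma-1)^2+2m(5-\sigma)\big)|a|^2=\frac14(9m-\sigma^2\Lambda)|a|^2=0 .
$$

(ii) Take $k=\frac12\Lambda'$. By isotropy we may assume $\nu=e_3$. Write $a=(a',a_3)$ and
$$
X=(U_{13},U_{23}),\quad Y=(U_{13}+U_{31},U_{23}+U_{32}),\quad \xi=U_{33},\quad \zeta=U_{11}+U_{22}+\frac\lambda\gamma U_{33}.
$$
From $U_{11}^2+U_{22}^2\ge\frac12(U_{11}+U_{22})^2$ we get
$$
W(U)-m\big(|U|^2-|U\nu|^2\big)\ge m|X|^2+\frac\delta2|Y|^2+\Lambda'\xi^2+\frac\gamma2\zeta^2 .
$$
Moreover,
$$
\sigma(\LL U)\nu-2kU\nu=\Big((\sigma m-\Lambda')X+\frac{\sigma\delta}2Y,\ \ (\sigma-1)\Lambda'\xi+\frac{\sigma\lambda}2\zeta\Big).
$$
Completing the four squares, we find that the left side of \eqref{adm} is at least
$$
\frac14\Big(9m-\frac{(\Lambda'-m)^2}m-\sigma^2\big(m+\frac\delta2\big)\Big)|a'|^2+\frac14\big(8m+\Lambda'-\sigma^2\Lambda\big)a_3^2 .
$$
The second coefficient is nonnegative by assumption. For the first, note that $\delta\le\frac32m$ and $0\le\Lambda'-m\le\frac32\delta\le\frac94m$, while $9-\frac{81}{16}-\frac94\cdot\frac74=0$.
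\end{proof}

Let $\mathbb A(x)F=R\,\LL(R^TF)$ and $H=R\,\LL I_3+\frac12\nabla\Delta^{-1}(f\chi_\Omega)$, where $\Delta^{-1}$ is the Newtonian potential. The first equation of \eqref{EL} becomes
\begin{equation}\label{linear}
\dv(\mathbb A\nabla\phi-H)=0 .
\end{equation}
The coefficients $\mathbb A$ are bounded and symmetric, and $\langle\mathbb AF,F\rangle\ge m|F|^2$. The field $H$ is bounded, and $H-R\,\LL I_3\in C^\alpha$ for every $\alpha<1$.

\begin{lemma}\label{mono}
Let $\sigma$ be admissible, $0<\tau<\sigma$, and let $(\phi,R)$ be a weak solution of \eqref{EL}. For $B_r=B_r(y)\Subset\Omega$, let $\bar\phi(r)$ be the mean of $\phi$ over $\partial B_r$ and set
$$
\Psi(r)=\int_{B_r}W(R^T\nabla\phi)\,dx+\frac kr\int_{\partial B_r}|\phi-\bar\phi(r)|^2\,dH^2 .
$$
Then $r^{-\tau}\Psi(r)+Cr^{3-\tau}$ is nondecreasing in $r$, and
\begin{equation}\label{morrey}
\int_{B_\rho(y)}|\nabla\phi|^2\,dx\le C\Big(\frac\rho r\Big)^\tau\int_{B_r(y)}(1+|\nabla\phi|^2)\,dx,\qquad0<\rho\le r .
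\end{equation}
The constants depend only on $\PP,\sigma,k,\tau$ and $\|H\|_{L^\infty}$.
\end{lemma}

\begin{proof}
The map $r\mapsto\phi(y+r\,\cdot)\in L^2(\Sp^2)$ is of class $H^1_{\rm loc}$, so $\Psi$ is locally absolutely continuous. Let $\nu$ be the outer normal of $B_r$, and put $U=R^T\nabla\phi$ and $a=r^{-1}R^T(\phi-\bar\phi(r))$. We test \eqref{linear} with $\phi$ minus a constant, multiplied by radial cutoff functions. For a.e.\ $r$ this gives
$$
\int_{B_r}W(U)=r\int_{\partial B_r}\langle(\LL U)\nu,a\rangle+e(r),\qquad
e(r)=\int_{B_r}\langle H,\nabla\phi\rangle-\int_{\partial B_r}\langle H\nu,\phi-\bar\phi\rangle .
$$
By the Cauchy--Schwarz inequality, $|e(r)|\le Cr^{3/2}\Psi(r)^{1/2}$. Since $\phi-\bar\phi$ has mean zero on each sphere, we also have
$$
r\frac d{dr}\Big(\frac1r\int_{\partial B_r}|\phi-\bar\phi|^2\Big)=r\int_{\partial B_r}\big(|a|^2+2\langle U\nu,a\rangle\big).
$$
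Therefore, by \eqref{adm},
\begin{align*}
r\Psi'-\sigma\Psi+\sigma e&=r\int_{\partial B_r}\Big(W(U)-\langle\sigma(\LL U)\nu-2kU\nu,a\rangle+k(1-\sigma)|a|^2\Big)\\
&\ge mr\int_{\partial B_r}\Big(|\nabla_{\rm tan}\phi|^2-\frac2{r^2}|\phi-\bar\phi|^2\Big)\ge0,
\end{align*}
because the first nonzero eigenvalue of $\Sp^2$ is $2$. Young's inequality yields $r\Psi'\ge\tau\Psi-Cr^3$. As $\tau<3$, the monotonicity follows. Finally, the trace and Poincar\'e inequalities give $m\int_{B_r}|\nabla\phi|^2\le\Psi(r)\le C\int_{B_r}|\nabla\phi|^2$, and we obtain \eqref{morrey}.
\end{proof}

\section{Stability inequality and decay of the rotational energy}

We identify $\Sp^3\subset\R^4$ with the unit quaternions and $\R^3$ with the imaginary ones. The covering homomorphism $\pi:\Sp^3\to SO(3)$ is given by $\pi(u)y=uy\bar u$. For $\xi\in\R^3$ we have $\pi(e^{t\xi})=e^{t\Xi}$, where $\Xi y=2\xi\times y$, so $\pi$ multiplies lengths by $\sqrt8$.

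Let $B$ be a ball and $u\in W^{1,p}(B,\Sp^3)$. A \emph{test field} is a compactly supported $v\in W^{1,p}\cap L^\infty(B,\R^4)$ with $u\cdot v=0$ a.e. For such $v$, set
$$
Q_u(v)=\int_B|\nabla u|^{p-2}\Big(|\nabla v|^2-|\nabla u|^2|v|^2+(p-2)\frac{\langle\nabla u,\nabla v\rangle^2}{|\nabla u|^2}\Big)\,dx .
$$
Given $0\le V\in L^1(B)$, we say that $u$ is \emph{$V$-stable} in $B$ if all test fields satisfy
\begin{equation}\label{Vstable}
\Big|\int_B|\nabla u|^{p-2}\langle\nabla u,\nabla v\rangle\,dx\Big|\le\int_BV|v|\,dx,\qquad Q_u(v)\ge-\int_BV|v|^2\,dx .
\end{equation}

\begin{lemma}\label{lift}
Let $(\phi,R)$ be a weak solution of \eqref{EL} that is rotationally stable in a ball $B\subset\Omega$. Then $R=\pi(u)$ in $B$, where $u$ is $V$-stable with $V=C(1+|\nabla\phi|^2)$ and $C=C(\PP,\|M\|_{L^\infty})$.
\end{lemma}

\begin{proof}
For $p\ge2$, every $W^{1,p}$ map from a ball into a closed manifold has a $W^{1,p}$ lift to the universal cover \cite{BC}. Thus $R=\pi(u)$ and $|\nabla R|^2=8|\nabla u|^2$. If $v$ is a test field, then $\xi=\bar uv$ is imaginary, and the corresponding $\Xi$ belongs to $\mathcal X(B)$ and satisfies $|\Xi|=\sqrt8|v|$. The lift of $Re^{t\Xi}$ is $ue^{t\xi}=u+tv-\frac{t^2}2|v|^2u+O(t^3)$. Hence the first and second derivatives of $\int_B|\nabla(Re^{t\Xi})|^p$ at $t=0$ are
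\begin{equation}\label{liftvar}
p\,8^{p/2}\int_B|\nabla u|^{p-2}\langle\nabla u,\nabla v\rangle\,dx\qquad\text{and}\qquad p\,8^{p/2}Q_u(v).
\end{equation}
For $j=1,2$, the $j$-th derivative of $W(e^{-t\Xi}R^T\nabla\phi-I_3)+\langle Re^{t\Xi},M\rangle$ is bounded by $C(1+|\nabla\phi|^2)|v|^j$. This proves \eqref{Vstable}.
\end{proof}

The next lemma is the key step. In it $r=|x|$, and functions of $r$ are regarded as functions on $B_1$. Note that $c$ may depend on $r$ in an arbitrary measurable way.

\begin{lemma}\label{key}
Let $u$ be $V$-stable in $B_1$. Let $\eta:[0,1]\to[0,\infty)$ be Lipschitz, nonincreasing, and zero near $1$. Let $c:[0,1]\to\R^4$ be measurable with $|c|\le1$. Then
\begin{equation}\label{keyineq}
\begin{split}
s\int_{B_1}\eta^2|\nabla u|^p\,dx\le{}&\int_{B_1}|\nabla u|^{p-2}\Big(2s\,\eta|\eta'|\,(u-c)\cdot\partial_ru+(p+1)|\eta'|^2|u-c|^2\Big)\,dx\\
&+20\int_{B_1}V\eta^2\,dx .
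\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Define
$$
b(r)=-\int_r^1\eta'(t)c(t)\,dt,\qquad w=\eta u-b,\qquad\psi=w\cdot u=\eta-b\cdot u .
$$
Then $b$ is Lipschitz, $b'=\eta'c$, $|b|\le\eta$ and $|w|\le2\eta$. Let $e_1,\dots,e_4$ be the standard basis of $\R^4$. The maps
$$v_i=\psi e_i-u_iw,\qquad i=1,\dots,4,$$
are test fields. From $u\cdot\partial_ju=0$ and $\partial_j\psi=u\cdot\partial_jw+w\cdot\partial_ju$ we obtain
\begin{gather*}
\sum_i|v_i|^2=2\psi^2+|w|^2\le12\eta^2,\qquad
\sum_i|\nabla v_i|^2=2|\nabla\psi|^2+|w|^2|\nabla u|^2+|\nabla w|^2,\\
\sum_i\langle\nabla u,\nabla v_i\rangle e_i=\sum_j(u\cdot\partial_jw)\,\partial_ju-\langle\nabla u,\nabla w\rangle\,u .
\end{gather*}
The two vectors on the right of the last identity are orthogonal. The first involves only the component of $\nabla w$ along $u$, and the second only the component orthogonal to $u$. Hence $\sum_i\langle\nabla u,\nabla v_i\rangle^2\le|\nabla u|^2|\nabla w|^2$. Summing the second inequality of \eqref{Vstable} over $i$, we get
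\begin{equation}\label{sum}
-12\int V\eta^2\le\int|\nabla u|^{p-2}\Big((p-1)|\nabla w|^2+2\big(|\nabla\psi|^2-\psi^2|\nabla u|^2\big)\Big).
\end{equation}

Put $G=\eta^2|\nabla u|^2-2\eta\eta'\,c\cdot\partial_ru$. Since $\partial_jw=\eta\,\partial_ju+(u-c)\partial_j\eta$, we have
\begin{equation}\label{gradw}
|\nabla w|^2=G+|\eta'|^2|u-c|^2 .
\end{equation}
Since $\partial_j\psi=(1-c\cdot u)\partial_j\eta-b\cdot\partial_ju$, we have
$$
|\nabla\psi|^2=|\eta'|^2(1-c\cdot u)^2-2\eta'(1-c\cdot u)\,b\cdot\partial_ru+\sum_j(b\cdot\partial_ju)^2 .
$$
To eliminate $b$, we introduce two more test fields,
$$
z_1=(b\cdot u-2\eta)\big(b-(b\cdot u)u\big),\qquad z_2=Ku,\qquad K(r)=-\int_r^1\eta'\,(bc^T-cb^T)\,dt .
$$
They satisfy $|z_1|\le3\eta^2$ and $|z_2|\le\eta^2$. Using that $K$ is skew-symmetric, we compute
\begin{align*}
\langle\nabla u,\nabla z_1\rangle={}&\sum_j(b\cdot\partial_ju)^2+\eta'(c\cdot u-2)\,b\cdot\partial_ru+(b\cdot u-2\eta)\big(\eta'\,c\cdot\partial_ru-(b\cdot u)|\nabla u|^2\big),\\
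\langle\nabla u,\nabla z_2\rangle={}&\eta'\big((c\cdot u)\,b\cdot\partial_ru-(b\cdot u)\,c\cdot\partial_ru\big).
\end{align*}
Comparing these formulas gives the pointwise identity
\begin{equation}\label{identity}
|\nabla\psi|^2-\psi^2|\nabla u|^2=-G+|\eta'|^2(1-c\cdot u)^2+\langle\nabla u,\nabla(z_1+z_2)\rangle .
\end{equation}

We insert \eqref{gradw} and \eqref{identity} into \eqref{sum}, and apply the first inequality of \eqref{Vstable} to $z_1+z_2$. The coefficient of $G$ is $(p-1)-2=-s$, and $|1-c\cdot u|=|u\cdot(u-c)|\le|u-c|$. Thus
$$
s\int|\nabla u|^{p-2}G\le(p+1)\int|\nabla u|^{p-2}|\eta'|^2|u-c|^2+20\int V\eta^2 .
$$
This is \eqref{keyineq}, because $\eta'\,c\cdot\partial_ru=|\eta'|(u-c)\cdot\partial_ru$.
\end{proof}

To absorb the first integral on the right of \eqref{keyineq}, we need a Poincar\'e inequality with an explicit constant.

\begin{lemma}\label{poincare}
Let $P_p=2^{-1/p}(\frac\pi2)^{1-2/p}$. If $w\in W^{1,p}(\Sp^2,\R^4)$ has mean $\bar w$, then $\|w-\bar w\|_{L^p}\le P_p\|\nabla w\|_{L^p}$. Moreover, for $2\le p<3$,
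\begin{equation}\label{numbers}
s\,2^{-2/p}P_p\le\frac1{2\sqrt2},\qquad sP_p^2\le\frac12 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma(x,y)=-\frac1{4\pi}\log(1-x\cdot y)$ be the Green function of $\Sp^2$. For a field $F$ of $4\times3$ matrices, put $TF(x)=\int_{\Sp^2}F(y)\nabla_y\Gamma(x,y)\,dH^2(y)$. Then $TF$ has mean zero, and its gradient is the orthogonal projection of $F$ onto gradient fields. In particular $T(\nabla w)=w-\bar w$ and $\|T\|_{L^2\to L^2}\le2^{-1/2}$. Also
$$
\|T\|_{L^\infty\to L^\infty}\le\int_{\Sp^2}|\nabla_y\Gamma|\,dH^2(y)=\frac12\int_0^\pi\frac{\sin^2\theta}{1-\cos\theta}\,d\theta=\frac\pi2 .
$$
Both bounds hold for complex $F$ as well. The Riesz--Thorin theorem for functions with values in Hilbert spaces now gives the first assertion.

With $t=1-\frac2p$ we have $2^{-2/p}P_p=\frac1{2\sqrt2}(\sqrt2\pi)^t$ and $P_p^2=\frac12(\frac{\pi^2}2)^t$. Both $\sqrt2\pi$ and $\frac{\pi^2}2$ are less than $5$. Since $5^t\le5^{(p-2)/2}\le e^{p-2}$ and $s\le e^{2-p}$, \eqref{numbers} follows.
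\end{proof}

\begin{lemma}\label{decay}
Let $u$ be $V$-stable in $B_{r_0}$ and let $s\le\ell\le\frac{21}{20}s$. Then, with $C=C(p)$,
\begin{equation}\label{decayineq}
\rho^{-\ell}\int_{B_\rho}|\nabla u|^p\,dx\le Cr_0^{s-\ell}+C\int_{B_{r_0}}\frac{V}{\max\{|x|,\rho\}^\ell}\,dx,\qquad0<\rho\le\frac{r_0}2 .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $u$ and $V$ by $u(r_0x)$ and $r_0^pV(r_0x)$, we may assume $r_0=1$. Let $\zeta$ be a nonincreasing cutoff function that equals $1$ on $[0,\frac34]$ and vanishes near $1$. Lemma \ref{key} with $c=0$ and $\eta=\zeta^{p/2}$ gives $s\int(\zeta|\nabla u|)^p\le C\int(\zeta|\nabla u|)^{p-2}+20\int V$. By Young's inequality,
\begin{equation}\label{universal}
\int_{B_{3/4}}|\nabla u|^p\,dx\le C+C\int_{B_1}V\,dx .
\end{equation}

Next let $\chi$ be a nonincreasing cutoff function that equals $1$ on $[0,\frac12]$ and $0$ on $[\frac34,1]$. We apply Lemma \ref{key} with $\eta=\chi(r)\max\{r,\rho\}^{-\ell/2}$, and with $c(r)$ equal to the mean of $u$ over $\partial B_r$. For a.e.\ $r<\frac12$, let $N$, $X$ and $Y$ be the norms of $\nabla u$, $\nabla_{\rm tan}u$ and $\partial_ru$ in $L^p(\partial B_r)$. Since $p\ge2$, we have $X^p+Y^p\le N^p$, and so $XY\le2^{-2/p}N^2$. We also have $|\eta'|\le\frac\ell{2r}\eta$ and $\|u-c\|_{L^p(\partial B_r)}\le P_prX$. By H\"older's inequality,
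\begin{align*}
&\int_{\partial B_r}|\nabla u|^{p-2}\Big(2s\,\eta|\eta'|\,(u-c)\cdot\partial_ru+(p+1)|\eta'|^2|u-c|^2\Big)\,dH^2\\
&\qquad\le\eta^2N^{p-2}\Big(s\ell P_pXY+\frac{p+1}4\ell^2P_p^2X^2\Big)
\le s\eta^2N^p\Big(\ell\,2^{-2/p}P_p+\frac{\ell^2}sP_p^2\Big).
\end{align*}
By \eqref{numbers}, the last bracket is at most
$$\frac{21}{20}\cdot\frac1{2\sqrt2}+\Big(\frac{21}{20}\Big)^2\cdot\frac12<\frac{19}{20}.$$
All integrals are finite because $\eta$ is Lipschitz. Hence the contribution of $B_{1/2}$ can be absorbed into the left side of \eqref{keyineq}. Outside $B_{1/2}$, both $\eta$ and $\eta'$ are bounded independently of $\rho$. We conclude that
$$
\frac s{20}\int_{B_{1/2}}\eta^2|\nabla u|^p\,dx\le C\int_{B_{3/4}}(1+|\nabla u|^p)\,dx+20\int_{B_1}V\eta^2\,dx .
$$
Together with \eqref{universal}, this proves \eqref{decayineq}.
\end{proof}

\begin{remark}
{\rm The case $V=0$ of Lemma \ref{decay} shows that stable weakly $p$-harmonic maps from $B^3$ to $\Sp^3$, $2\le p<3$, satisfy an interior H\"older estimate that depends only on $p$. Letting $r_0\to\infty$ shows that such maps defined on all of $\R^3$ are constant.}
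\end{remark}

\section{Regularity of finite index solutions of the Cosserat equation}

We first reduce finite index to local stability, by a standard argument with disjoint supports.

\begin{lemma}\label{local}
A weak solution with finite rotational index is rotationally stable in a neighborhood of each point of $\Omega$.
\end{lemma}

\begin{proof}
Suppose that this fails at $x_0$. Then every ball $B\subset\Omega$ centered at $x_0$ carries some $\Xi\in\mathcal X(B)$ with $\mathcal I(\Xi)<0$. Let $\chi_\rho$ be a cutoff function that vanishes on $B_\rho(x_0)$, equals $1$ outside $B_{2\rho}(x_0)$, and satisfies $|\nabla\chi_\rho|\le2/\rho$. Since $p<3$, we have $\chi_\rho\Xi\to\Xi$ in $W^{1,p}$ and boundedly a.e.\ as $\rho\to0$. By \eqref{second}, H\"older's inequality and dominated convergence, $\mathcal I(\chi_\rho\Xi)\to\mathcal I(\Xi)$. We may therefore assume that $\Xi$ vanishes near $x_0$.

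Repeating this in smaller and smaller balls, we find infinitely many fields with disjoint supports on which $\mathcal I$ is negative. The form $\mathcal I$ is negative definite on their span, which is a contradiction.
\end{proof}

\begin{lemma}\label{criterion}
Let $(\phi,R)$ be a weak solution that is rotationally stable in $B_{2r_0}(x_0)\Subset\Omega$. Suppose that, for some $\tau\in(s,3]$ and $C_0>0$,
$$
\int_{B_\rho(y)}|\nabla\phi|^2\,dx\le C_0\rho^\tau\qquad\text{for all }y\in B_{r_0}(x_0),\ 0<\rho\le r_0 .
$$
Then $(\phi,R)\in C^{1,\alpha}_{\rm loc}\times C^\alpha_{\rm loc}$ in $B_{r_0}(x_0)$, with $\alpha=\alpha(p,\tau)\in(0,1)$.
\end{lemma}

\begin{proof}
Fix $\ell\in(s,\tau)$ with $\ell\le\frac{21}{20}s$, and let $V$ be as in Lemma \ref{lift}. Summation over dyadic annuli shows that $\int_{B_{r_0}(y)}V|x-y|^{-\ell}\,dx$ is bounded uniformly for $y\in B_{r_0}(x_0)$. By Lemma \ref{decay}, $\int_{B_\rho(y)}|\nabla R|^p\le C\rho^\ell$ for these $y$ and all $\rho\le\frac{r_0}2$. Morrey's Dirichlet growth theorem gives $R\in C^\alpha_{\rm loc}$ with $\alpha=(\ell-s)/p$. Now $\mathbb A$ and $H$ in \eqref{linear} belong to $C^\alpha_{\rm loc}$, and the Schauder theory for systems in divergence form \cite[Chapter III]{Giaquinta} gives $\phi\in C^{1,\alpha}_{\rm loc}$.
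\end{proof}

\medskip
\noindent{\it Proof of Theorem \ref{main} and Theorem \ref{sharp}{\rm(i)}.}
In both cases Lemma \ref{algebra} provides an admissible $\sigma>s$; in the second case we use \eqref{isocond2} and $s\le1$. Fix $\tau\in(s,\sigma)$. By Lemma \ref{local} and \eqref{morrey}, the hypotheses of Lemma \ref{criterion} hold near every point of $\Omega$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{partial}.}
We use the Meyers estimate for \eqref{linear} (see \cite[Chapter V]{Giaquinta}): there are $q>2$ and $C$, depending only on $\PP$, such that
\begin{equation}\label{meyers}
\Big(r^{-3}\int_{B_{r/2}(y)}|\nabla\phi|^q\Big)^{2/q}\le Cr^{-3}\int_{B_r(y)}|\nabla\phi|^2+C\|H\|_{L^\infty}^2
\end{equation}
whenever $B_r(y)\Subset\Omega$. Put
$$
D(y,r)=r^{-s}\int_{B_r(y)}|\nabla\phi|^2\,dx,\qquad E(y,r)=r^{-s}\int_{B_r(y)}|\nabla R|^p\,dx .
$$

{\it Step 1: if $E$ is small, then $D$ decays.} Suppose $E=E(y,r)\le1$. Let $\bar{\mathbb A}$ be the mean of $\mathbb A$ over $B_r=B_r(y)$, and let $h\in\phi+H^1_0(B_{r/2})$ solve $\dv(\bar{\mathbb A}\nabla h)=0$. Since $\mathbb A$ is bounded and $|\nabla\mathbb A|\le C|\nabla R|$, the Poincar\'e inequality gives
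$$r^{-3}\int_{B_r}|\mathbb A-\bar{\mathbb A}|^{\frac{2q}{q-2}}\le Cr^{-3}\int_{B_r}|\mathbb A-\bar{\mathbb A}|\le CE^{1/p}.$$
Hence, by \eqref{linear}, H\"older's inequality and \eqref{meyers},
$$
\int_{B_{r/2}}|\nabla(\phi-h)|^2\le C\int_{B_{r/2}}\big(|\mathbb A-\bar{\mathbb A}|^2|\nabla\phi|^2+|H|^2\big)\le CE^{\frac{q-2}{pq}}\int_{B_r}|\nabla\phi|^2+C\|H\|_{L^\infty}^2r^3 .
$$
The interior estimate for constant coefficients gives $\int_{B_{\theta r}}|\nabla h|^2\le C\theta^3\int_{B_r}|\nabla\phi|^2$ for $\theta\le\frac12$. Thus
$$
D(y,\theta r)\le C\big(\theta^p+\theta^{-s}E^{\frac{q-2}{pq}}\big)D(y,r)+C\theta^{-s}\|H\|_{L^\infty}^2r^p .
$$
We fix $\theta\le\frac12$ and then $\epsilon_1\in(0,1]$, depending only on $p$ and $\PP$, so that $E\le\epsilon_1$ implies $D(y,\theta r)\le\frac12D(y,r)+C_1r^p$ with some $C_1\ge1$. For $\widetilde D(y,r)=D(y,r)+4C_1r^p$ it follows that
\begin{equation}\label{stepone}
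E(y,r)\le\epsilon_1\quad\Longrightarrow\quad\widetilde D(y,\theta r)\le\tfrac12\widetilde D(y,r).
\end{equation}

{\it Step 2: if $D$ is small, then $E$ becomes small.} Suppose that the solution is rotationally stable in $B_r(y)$. Lemmas \ref{lift} and \ref{decay}, with $\ell=\frac{21}{20}s$, give
$$E(y,\rho)\le C(\rho/r)^{s/20}+C(r/\rho)^s\widetilde D(y,r),\qquad 0<\rho\le r/2.$$
So there are an integer $n\ge1$ and $\epsilon_2>0$, independent of $y$ and $r$, such that
\begin{equation}\label{steptwo}
\widetilde D(y,r)\le\epsilon_2\quad\Longrightarrow\quad E(y,\theta^nr)\le\epsilon_1 .
\end{equation}

{\it Step 3: iteration.} Let $x_0\in\Omega\setminus\Sigma$. By Lemma \ref{local} and the definition of $\Sigma$, there is $r_0>0$ such that the solution is rotationally stable in $B_{2r_0}(x_0)\Subset\Omega$ and
$$\widetilde D(y,\theta^jr_0)\le\epsilon_2\qquad\text{for all }y\in B_{r_0}(x_0),\ 0\le j\le n .$$
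Suppose that this bound holds up to some index $j\ge n$. Then \eqref{steptwo}, applied at the radius $\theta^{j-n}r_0$, gives $E(y,\theta^jr_0)\le\epsilon_1$. By \eqref{stepone}, $\widetilde D(y,\theta^{j+1}r_0)\le\frac12\widetilde D(y,\theta^jr_0)$. By induction, $\widetilde D(y,\theta^jr_0)\le2^{n-j}\epsilon_2$ for all $j\ge n$.

Lemma \ref{criterion} now applies with $\tau=s+\log2/\log\frac1\theta$. Hence $(\phi,R)$ is regular in $B_{r_0}(x_0)$. In particular this ball does not meet $\Sigma$, so $\Sigma$ is closed.

Finally, H\"older's inequality gives $D(y,r)^{q/2}\le Cr^{\frac{pq}2-3}\int_{B_r(y)}|\nabla\phi|^q$, and $|\nabla\phi|^q\in L^1_{\rm loc}$. Thus $\Sigma=\emptyset$ if $pq\ge6$. Otherwise $H^{3-\frac{pq}2}(\Sigma)=0$, by the density theorem for integrable functions \cite[Section 2.4.3]{EG}. Since $3-\frac{pq}2\le3-p-(q-2)$, we may take $\kappa=q-2$. \qed

\section{Singular rotationally stable solutions of the Cosserat equation}

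In this section we prove Theorem \ref{sharp}(ii). Let $f=0$ and $M=0$, and let $W$ be given by \eqref{iso} with $\lambda>0$ and $0<\mu_c\le\mu$. We keep the notation \eqref{moduli} and assume that
\begin{equation}\label{fail}
s^2\Lambda\ge8m+\Lambda'.
\end{equation}
The deformation will have a singularity like the one in De Giorgi's example \cite{DG}, with the discontinuous coefficients supplied by the microrotation.

Let $r=|x|$, $\nu=x/r$ and $\Pi=I_3-\nu\otimes\nu$, and let $J$ be the matrix of the map $y\mapsto\nu\times y$. We look for a solution of the form
\begin{equation}\label{ansatz}
\phi=g(r)\nu,\qquad R=e^{\theta(r)J}=\nu\otimes\nu+\cos\theta\,\Pi+\sin\theta\,J .
\end{equation}
Gastel's singular solution \cite{Gastel} has this form with $\theta\equiv\pi$. For \eqref{ansatz} we have
$$
U=R^T\nabla\phi=g'\,\nu\otimes\nu+\frac gr(\cos\theta\,\Pi-\sin\theta\,J),\qquad|\nabla R|^2=2\theta'^2+\frac{8(1-\cos\theta)}{r^2}.
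$$
Set $\beta=1-\frac p2=\frac{s-1}2\in(-\frac12,0]$. We substitute $t=\log r$, $g=r^\beta y(t)$ and $\varepsilon=r^{p/2}$, and denote $t$-derivatives by dots. Since $W(U-I_3)=W(U)-(2\mu+3\lambda)\tr U+W(I_3)$, the energy equals $4\pi\int e^{st}L\,dt$ up to a constant, where
\begin{align*}
L={}&\Lambda(\dot y+\beta y)^2+2\lambda y(\dot y+\beta y)\cos\theta+2(m+\gamma\cos^2\theta)y^2+\big(2\dot\theta^2+8(1-\cos\theta)\big)^{p/2}\\
&-(2\mu+3\lambda)\,\varepsilon\,(\dot y+\beta y+2y\cos\theta).
\end{align*}
The reduced Euler--Lagrange equations, together with the equation for $\varepsilon$, form the autonomous system
\begin{equation}\label{ode}
\frac d{dt}L_{\dot y}+sL_{\dot y}=L_y,\qquad\frac d{dt}L_{\dot\theta}+sL_{\dot\theta}=L_\theta,\qquad\dot\varepsilon=\frac p2\varepsilon .
\end{equation}

\begin{lemma}\label{exist}
There are $A>0$, $\theta_0\in(0,\frac\pi2)$, and a stationary weak solution of the form \eqref{ansatz} on a ball about $0$, smooth away from $0$, such that
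\begin{equation}\label{limit}
(y,\dot y,\theta,\dot\theta)\to(A,0,\theta_0,0)\qquad\text{as }t\to-\infty .
\end{equation}
The numbers $c=\cos\theta_0$ and $h=\gamma c+\frac12\lambda\beta$ satisfy
\begin{equation}\label{param}
0<c\le\frac14,\qquad0<h\le\gamma c,\qquad\Lambda\beta+\lambda c>0,
\end{equation}
and
\begin{equation}\label{amplitude}
4A^2h=\frac p2\,8^{p/2}(1-c)^{\frac p2-1}.
\end{equation}
\end{lemma}

\begin{proof}
The point $(y,\dot y,\theta,\dot\theta,\varepsilon)=(A,0,\theta_0,0,0)$ is an equilibrium of \eqref{ode} if \eqref{amplitude} holds and
$$
F(c):=2\gamma c^2-\lambda c+2m-\Lambda\beta(\beta+1)=0 .
$$
Let $c_1=-\frac{\lambda\beta}{2\gamma}$ and $c_2=\frac\lambda{4\gamma}$, so that $0\le c_1<c_2\le\frac14$. Using $\beta(\beta+1)=\frac14(s^2-1)\le0$ and \eqref{fail}, we find
$$
F(c_1)=2m-\Lambda'\beta(\beta+1)>0,\qquad F(c_2)=\frac14(8m+\Lambda'-s^2\Lambda)\le0 .
$$
Hence $F$ has a root $c\in(c_1,c_2]$. Then $h=\gamma(c-c_1)\in(0,\gamma c]$, and we define $A>0$ by \eqref{amplitude}. The equation $F(c)=0$ can be written as $(\beta+1)(\Lambda\beta+\lambda c)=2m+2ch$, which gives the last inequality in \eqref{param}.

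Near this equilibrium $L$ is smooth, and its Hessian in $(\dot y,\dot\theta)$ is positive definite. Thus \eqref{ode} is a smooth first order system in $\R^5$. The covector $d\varepsilon$ is a left eigenvector of its linearization, with eigenvalue $\frac p2>0$. It annihilates the generalized eigenspaces of all other eigenvalues, so it does not vanish on the unstable subspace.

By the unstable manifold theorem, which does not require hyperbolicity \cite{Kelley}, there is a manifold through the equilibrium, tangent to the unstable subspace, whose points converge to the equilibrium as $t\to-\infty$. This manifold contains a point with $\varepsilon>0$. After a translation in $t$, the orbit of that point satisfies $\varepsilon=e^{pt/2}$ and \eqref{limit}.

We obtain a smooth pair $(\phi,R)$ on a punctured ball. The energy is invariant under $(\phi,R)\mapsto(O\phi(O^Tx),OR(O^Tx)O^T)$ for $O\in SO(3)$, and this action fixes our pair. Identifying $so(3)$ with $\R^3$, we see that both Euler--Lagrange expressions are $SO(3)$-equivariant vector fields. Every such field is a function of $r$ times $\nu$, and the radial components vanish by \eqref{ode}. So \eqref{EL} holds away from $0$.

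By \eqref{limit}, $|\phi|\le Cr^\beta$, $|\nabla\phi|\le Cr^{-p/2}$ and $|\nabla R|\le Cr^{-1}$. Since $p<3$, it follows that $(\phi,R)\in H^1\times W^{1,p}$. Multiplying test functions by the cutoffs $\chi_\rho$ from Lemma \ref{local} and letting $\rho\to0$, we see that $(\phi,R)$ is a weak solution in the whole ball.

Stationarity means that the energy-momentum tensor $\mathcal T$ of \eqref{Coss} is divergence free in the sense of distributions. This holds away from $0$, where the solution is smooth. We have $|\mathcal T|\le Cr^{-p}$. Also $\int_{\partial B_\rho}\mathcal T\nu\,dH^2=0$, because $\mathcal T\nu$ is equivariant. Hence, for a smooth compactly supported vector field $Y$,
$$
\Big|\int_{\{r>\rho\}}\langle\mathcal T,\nabla Y\rangle\,dx\Big|=\Big|\int_{\partial B_\rho}\langle\mathcal T\nu,Y-Y(0)\rangle\,dH^2\Big|\le C\rho^{3-p}\to0 .
$$
Thus the solution is stationary.
\end{proof}

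Next we study the second variation at the homogeneous pair $\phi_0=Ar^\beta\nu$, $R_0=e^{\theta_0J}$. Here $R_0^T\nabla\phi_0=Ar^{-p/2}U_0$, with $U_0=\beta\,\nu\otimes\nu+c\,\Pi-\sin\theta_0\,J$. For $\Xi\in\mathcal X(B_1)$, define
\begin{gather*}
\mathcal I_0(\Xi)=\frac{d^2}{dt^2}\Big|_{t=0}\int_{B_1}\Big(A^2r^{-p}W(e^{-t\Xi}U_0)+|\nabla(R_0e^{t\Xi})|^p\Big)\,dx,\\
\|\Xi\|_*^2=\int_{B_1}\big(r^{2-p}|\nabla\Xi|^2+r^{-p}|\Xi|^2\big)\,dx .
\end{gather*}
The last integral is finite by H\"older's inequality.

\begin{lemma}\label{coercive}
There is $c_0>0$ such that $\mathcal I_0(\Xi)\ge c_0\|\Xi\|_*^2$ for all $\Xi\in\mathcal X(B_1)$.
\end{lemma}

\begin{proof}
The lift of $R_0$ is the quaternion $u=\cos\frac{\theta_0}2+\sin\frac{\theta_0}2\,\nu$, and $|\nabla u|^2=(1-c)r^{-2}$. Write $\Xi y=2\xi\times y$ and $\xi=a\nu+\xi'$, with $\xi'\perp\nu$. Then
$$v=u\xi=a\,u\nu+Z,$$
where $Z=u\xi'$ is imaginary and orthogonal to $\nu$, and $|Z|=|\xi'|$. Let $N$ be the common value of the two sides of \eqref{amplitude}.

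We begin with the translational energy. Since $|e^{-t\Xi}U_0|$ does not depend on $t$,
$$
\frac12\frac{d^2}{dt^2}\Big|_{t=0}W(e^{-t\Xi}U_0)=\delta|\sym(\Xi U_0)|^2+\frac\lambda2\big(\tr(\Xi U_0)\big)^2+\langle T,\Xi^2U_0\rangle,
$$
where
$$T=\delta\sym U_0+\frac\lambda2(\tr U_0)I_3=h'\,\nu\otimes\nu+h\,\Pi,\qquad h'=\Lambda\beta+\lambda c-m\beta>0 .$$
We have $\langle\Xi U_0\nu,\nu\rangle=0$ and $\tr(\Xi U_0)=4a\sin\theta_0$. The first identity gives $|\sym(\Xi U_0)|^2\ge\frac12(\tr(\Xi U_0))^2$. By \eqref{param}, the first two terms are therefore at least $8\gamma(1-c^2)a^2\ge30ha^2$. From $\Xi^2=4(\xi\otimes\xi-|\xi|^2I_3)$ and $\beta\le0$, we get
$$
\langle T,\Xi^2U_0\rangle=-4\beta h'|Z|^2-4ch(2a^2+|Z|^2)\ge-4ch(2a^2+|Z|^2).
$$
Consequently,
\begin{equation}\label{elastic}
\frac{A^2}2\frac{d^2}{dt^2}\Big|_{t=0}W(e^{-t\Xi}U_0)\ge N\Big(\frac{15}2a^2-c(2a^2+|Z|^2)\Big).
\end{equation}

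For the rotational energy we use \eqref{liftvar}. Dropping the nonnegative last term of $Q_u$, we obtain
\begin{equation}\label{curv}
\frac12\frac{d^2}{dt^2}\Big|_{t=0}\int_{B_1}|\nabla(R_0e^{t\Xi})|^p\ge N\int_{B_1}r^{-p}\Big(r^2|\partial_rv|^2+|\nabla_{\Sp^2}v|^2-(1-c)|v|^2\Big).
\end{equation}
For fixed $r$, regard $Z$ as a tangent field on $\Sp^2$, with covariant derivative $DZ$. For a tangent vector $e$,
$$
\partial_ev=(\partial_ea)\,u\nu+a\cos\tfrac{\theta_0}2\,e+D_eZ-(Z\cdot e)\nu,\qquad(u\nu)\cdot\nu=\cos\tfrac{\theta_0}2 .
$$
Taking squares and integrating by parts, we find
\begin{align*}
&\int_{\Sp^2}\big(|\nabla_{\Sp^2}v|^2-(1-c)|v|^2\big)\\
&\qquad=\int_{\Sp^2}\Big(|\nabla_{\Sp^2}a|^2+|DZ|^2+4\cos\tfrac{\theta_0}2\;a\dv Z+c(2a^2+|Z|^2)\Big).
\end{align*}
Since $|\dv Z|^2\le2|DZ|^2$ and $32\cos^2\frac{\theta_0}2=16(1+c)\le20$, the mixed term has absolute value at most $\sqrt{20}\,|a||DZ|\le6a^2+\frac56|DZ|^2$. Combining this with \eqref{elastic} and \eqref{curv}, we arrive at
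$$
\frac12\mathcal I_0(\Xi)\ge N\int_{B_1}r^{-p}\Big(r^2|\partial_rv|^2+|\nabla_{\Sp^2}a|^2+\frac16|DZ|^2+\frac32a^2\Big)\,dx .
$$
By Hardy's inequality, $\int r^{2-p}|\partial_rv|^2\ge\frac{s^2}4\int r^{-p}|v|^2$. Hence the right side controls $\int(r^{2-p}|\nabla v|^2+r^{-p}|v|^2)$. This is comparable to $\|\Xi\|_*^2$, because $\xi=\bar uv$ and $|\nabla u|\le r^{-1}$.
\end{proof}

\medskip
\noindent{\it Proof of Theorem \ref{sharp}{\rm(ii)}.}
Let $(\phi,R)$ be the solution from Lemma \ref{exist}. As $r\to0$ along the ray in the direction $\nu$, $R$ tends to $e^{\theta_0J}$, which depends on $\nu$. So $R$ is discontinuous at $0$.

The form $\mathcal I_0$ is obtained from \eqref{second} by replacing $\omega$ with $\omega_0=R_0^T\nabla R_0$, and both $U$ and $U-I_3$ with $Ar^{-p/2}U_0$. By \eqref{limit},
$$
r(\omega-\omega_0)\to0,\qquad r^{p/2}U-AU_0\to0,\qquad r^{p/2}(U-I_3)-AU_0\to0
$$
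uniformly as $r\to0$, and $r|\omega_0|$ is a positive constant. Hence, if $r_0$ is small enough,
$$|\mathcal I(\Xi)-\mathcal I_0(\Xi)|\le\frac{c_0}2\|\Xi\|_*^2\qquad\text{for all }\Xi\in\mathcal X(B_{r_0}).$$
By Lemma \ref{coercive}, $(\phi,R)$ is rotationally stable in $B_{r_0}$. \qed

\end{document}
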